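# Higher extensions between $p$-adic and mod $p$ principal series of $G(F)$

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction. 2. Ordinary parts and Bruhat filtration. 3. Extensions in semisimple rank one. 4. Derived ordinary parts of an induced representation. 5. Application to extensions. A. $p$-adic and torsion representations.

## 1. Introduction

### Context

Let $F$ be a finite extension of $\mathbb Q_p$ of degree $f$. Let $G$ be the group of $F$-points of a split connected reductive group of rank $r$.

Breuil and Herzig [BH] build the ordinary part of the conjectural $p$-adic Langlands correspondence by gluing principal series. Hauseux [H1] computed the relevant $\mathrm{Ext}^1$ groups. Distinct principal series can only be glued along a simple reflection, and only when $F=\mathbb Q_p$.

The rest of the Weyl group should appear in higher degree. For $F=\mathbb Q_p$, Emerton predicted a non-zero extension of degree $\ell(w)$ for every $w$ ([BH, Remark 3.5.2]). Hauseux computed the mod $p$ groups in all degrees for strongly generic characters, and predicted that the class attached to $w$ is a Yoneda product ([H1, §5.3]). His computation assumes Emerton's conjecture on derived ordinary parts ([Em2, Conjecture 3.7.2]), which is proved for $\mathrm{GL}_2$ in [EP].

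Heyer [He1, He2] and Hoff–Meier–Spieß [HMS] obtained unconditional results by working with all smooth representations. This does not tell whether the classes can be realised by admissible representations, which are the ones occurring in completed cohomology.

In this article we construct the predicted extensions with admissible terms, $p$-adically and mod $p$, for every $G$ and $F$. We also show that the surjectivity assertion of Emerton's conjecture for a Borel subgroup is inherited by parabolic induction.

We do not settle the conjecture itself. In particular, we do not exclude further classes in the admissible category in degree at least $3$.

### Main results

Let $B=TN$ be a Borel subgroup, $B^-$ its opposite and $W$ the Weyl group. Put $\operatorname{Ind}=\operatorname{Ind}_{B^-}^G$. Fix a finite extension $E/\mathbb Q_p$, with ring of integers $\mathcal O$, uniformiser $\varpi$ and residue field $k$. Let $\varepsilon:F^\times\to\mathbb Z_p^\times$ be the cyclotomic character.

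For $w\in W$, let $\alpha_w$ be the sum of the roots $\gamma>0$ with $w\gamma<0$. For a representation $U$ of $T$, put
$$U\star w=U^w\otimes(\varepsilon^{-1}\circ\alpha_w),$$
where $t$ acts on $U^w$ through $\dot wt\dot w^{-1}$. This is a right action of $W$, because $\alpha_w=\rho-w^{-1}\rho$ with $\rho$ the half-sum of the positive roots. A character $\chi$ is *generic* if $\chi\star s\ne\chi$ for every reflection $s\in W$.

Let $\mathrm{Ext}_{\rm Ban}$ denote Yoneda extensions of admissible unitary $E$-Banach representations. Our first result is proved in §5.3.

**Theorem 1.1.** *Let $\chi,\chi':T\to\mathcal O^\times$ be continuous characters.*

1. *Suppose that $\chi'\in\chi\star W$, and let $w$ have minimal length among the elements with $\chi\star w=\chi'$. Then*
$$\mathrm{Ext}^{f\ell(w)}_{\rm Ban}(\operatorname{Ind}\chi',\operatorname{Ind}\chi)\neq0 .$$
2. *If $\chi$ is generic, then for every $n$ there is an $E$-linear injection*
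$$\bigoplus_{\chi\star w=\chi'}\ \bigwedge\nolimits^{n-f\ell(w)}\operatorname{Hom}^{\rm cont}(T,E)\hookrightarrow \mathrm{Ext}^{n}_{\rm Ban}(\operatorname{Ind}\chi',\operatorname{Ind}\chi).$$

So for generic $\chi$ and $\chi'=\chi\star w$, the target is non-zero in every degree from $f\ell(w)$ to $f\ell(w)+(f+1)r$. When $F\ne\mathbb Q_p$, distinct conjugate principal series are therefore linked in higher degree, although they have no $\mathrm{Ext}^1$.

Let $\mathrm{Ext}_{\rm adm}$ and $\mathrm{Ext}_{\rm sm}$ denote Yoneda extensions of admissible, respectively smooth, representations over $k$. Let $\mathrm{Ext}_T$ denote extensions of smooth representations of $T$. The next result is proved in §5.2.

**Theorem 1.2.** *Let $\chi,\chi':T\to k^\times$ be smooth characters. Part (1) of Theorem 1.1 holds for $\mathrm{Ext}_{\rm adm}$. If $\chi$ is generic, then for every $n$ there are maps*
$$\bigoplus_{\chi\star w=\chi'}\mathrm{Ext}_T^{n-f\ell(w)}(1,1)\longrightarrow \mathrm{Ext}^n_{\rm adm}(\operatorname{Ind}\chi',\operatorname{Ind}\chi)\longrightarrow \mathrm{Ext}^n_{\rm sm}(\operatorname{Ind}\chi',\operatorname{Ind}\chi)$$
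*whose composite is bijective, the second map being the natural one. In particular, every smooth class is represented by an exact sequence of admissible representations. Both maps are bijective for $n\le2$.*

The class attached to $w$ is a Yoneda product along a reduced word. This gives Hauseux's prediction on products (Corollary 5.2.1).

Now let $A$ be an artinian local $\mathcal O$-algebra with residue field $k$. On locally admissible representations over $A$ there is a morphism of $\delta$-functors
$$\mathrm R^\bullet\mathrm{Ord}_B\to\mathrm H^\bullet\mathrm{Ord}_B, \tag{1}$$
which Emerton conjectures to be an isomorphism. We say that $V$ *has property* (E) if (1) is surjective at $V$ in every degree. The conjecture for $B$ holds if and only if every $V$ has property (E), since (E) for injective objects makes $\mathrm H^\bullet\mathrm{Ord}_B$ universal. The last result is proved in §4.2.

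**Theorem 1.3.** *Let $P$ be a standard parabolic subgroup with Levi subgroup $L$, and let $\sigma$ be a locally admissible representation of $L$ over $A$. If $\sigma$ has property (E), so does $\operatorname{Ind}_{P^-}^G\sigma$. The hypothesis is automatic when $L$ has semisimple rank at most one.*

### Methods

In Section 2 we compute derived ordinary parts on the Bruhat cells of a parabolic induction. This is a form of the geometrical lemma of [H1, H2, He2]. We give a proof because we need compatibility with connecting morphisms, and torsion coefficients of unbounded exponent.

In Section 3 we construct an admissible extension of degree $f$ for each simple reflection $s$. We use the tree construction of Paškūnas [Pa] and Emerton–Paškūnas [EP].

The main step is in Section 4. After induction to $G$, this extension carries the part of the derived ordinary parts indexed by $w$ onto the part indexed by $sw$, whenever $sw>w$. In Section 5 we iterate along a reduced word. The resulting product has a non-zero effect on a $\delta$-functor, so it is non-zero.

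### Notation and conventions

From now on $A$ is either artinian as above or equal to $\mathcal O$. Let $\mathfrak m$ be its maximal ideal and put $A^\vee=\operatorname{Hom}_{\mathcal O}(A,E/\mathcal O)$.

A representation over $A$ is *smooth* if each vector is fixed by an open subgroup and killed by a power of $\mathfrak m$. It is *admissible* if moreover $V^H[\mathfrak m]$ is finite for every open subgroup $H$. It is *locally admissible* if it is a union of admissible subrepresentations. Admissible representations form a Serre subcategory of the smooth ones. Parabolic induction is exact and preserves both notions of admissibility ([Em1, §2.2 and §4.1]).

For a continuous character $\chi:T\to A^\times$, we put $\underline\chi=\chi\otimes_A A^\vee$. For a standard parabolic subgroup $P=LN_P$, we write
$$N_L=N\cap L,\qquad \operatorname{Ind}_P=\operatorname{Ind}_{P^-}^G,\qquad \operatorname{Ind}^L=\operatorname{Ind}_{B^-\cap L}^L .$$
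We let $W^P$ be the set of $w$ of minimal length in $W_Lw$.

An *$n$-extension* $\xi$ of $X$ by $Y$ is an exact sequence $0\to Y\to E_1\to\dots\to E_n\to X\to0$. For $n=0$ it is a morphism $X\to Y$. Given a $\delta$-functor $\mathcal H^\bullet$, we write $\xi_*:\mathcal H^m(X)\to\mathcal H^{m+n}(Y)$ for the iterated connecting morphism. It depends only on the class of $\xi$, is linear in that class, and takes Yoneda products to composites.

## 2. Ordinary parts and Bruhat filtration

We recall the derived ordinary parts, compute them on one Bruhat cell, and assemble the cells.

### 2.1. The $\delta$-functor $\mathcal H^\bullet$

Fix a compact open subgroup $N_0\subset N$ that is standard and compatible with the root decomposition ([H1, Appendix A]). Let $T^+$ be the monoid of $t\in T$ with $tN_0t^{-1}\subset N_0$. Fix $t_0\in T^+$ on which every simple root has positive valuation.

For a smooth representation $V$ of $B$, an element $t\in T^+$ acts on $\mathrm H^n(N_0,V)$ by the action of $t$ followed by corestriction from $tN_0t^{-1}$. This is the Hecke action. Put
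$$\mathcal H^n(V)=A[T]\otimes_{A[T^+]}\mathrm H^n(N_0,V).$$
The tensor product amounts to inverting $t_0$. So $\mathcal H^\bullet$ is a $\delta$-functor to smooth representations of $T$, and it commutes with filtered colimits.

It does not depend on $N_0$. Indeed, corestriction from a smaller choice of $N_0$ is invertible up to a power of $t_0$. We write $\mathcal H_L^\bullet$ for the same construction for a standard Levi subgroup $L$.

We use two facts.

- On locally admissible representations of $G$, one has $\mathcal H^\bullet=\mathrm H^\bullet\mathrm{Ord}_B$, and $\mathcal H^0=\mathrm{Ord}_B$ is right adjoint to $\operatorname{Ind}$. For $A$ artinian this is [Em2, §§3.2–3.4] and [Em1, Theorem 4.4.6]. The adjunction for $A=\mathcal O$ follows by writing each representation as the union of its $\varpi^m$-torsion.
- Injective smooth representations of $G$ are $N_0$-acyclic ([Em2, §2.1]). Hence $\mathcal H^\bullet$ is the cohomology of the derived functor $\mathrm R\mathcal H:D^+(G)\to D^+(T)$ of $\mathcal H^0$. Here $D^+$ refers to all smooth representations.

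### 2.2. Computation on a cell

Let $P=LN_P$ be standard, let $w\in W^P$, and let $\tau$ be a smooth representation of $L$. Let $D_w(\tau)$ be the space of locally constant $P^-$-equivariant functions $P^-\dot wB\to\tau$ with compact support modulo $P^-$. It is a smooth representation of $B$, and it is exact in $\tau$.

**Lemma 2.2.1.** *There are natural isomorphisms*
$$\mathcal H^n(D_w(\tau))\cong\mathcal H_L^{n-f\ell(w)}(\tau)\star w,$$
*which commute with connecting morphisms up to sign.*

*Proof.* Since $w\in W^P$, the group $N'=N\cap\dot w^{-1}P^-\dot w$ equals $N_1\ltimes N_2$, where
$$N_1=\dot w^{-1}N_L\dot w,\qquad N_2=N\cap\dot w^{-1}N_P^-\dot w .$$
The roots of $N_2$ are the $\gamma>0$ with $w\gamma<0$, so $N_2$ has dimension $d=f\ell(w)$ over $\mathbb Q_p$. The group $TN'$ acts on $\tau^w$, and $N_2$ acts trivially. An index $0$ will denote intersection with $N_0$.

Let $D^0\subset D_w(\tau)$ consist of the functions supported in $P^-\dot wN_0$. It is stable under $N_0$ and $T^+$, and $t_0$ is locally nilpotent on $D_w(\tau)/D^0$. A locally constant cochain has finite image, so $t_0$ is also locally nilpotent on the cohomology of this quotient. We may therefore replace $D_w(\tau)$ by $D^0$.

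As a representation of $N_0$, the space $D^0$ is induced from $N_0'$. Shapiro's lemma gives
$$\mathrm H^n(N_0,D^0)\cong \mathrm H^n(N_0',\tau^w).$$
We check that this is Hecke equivariant. Both sides are universal $\delta$-functors on smooth representations of $TN'$, so it suffices to treat degree $0$. For $\phi\in (D^0)^{N_0}$ and $t\in T^+$, the Hecke translate of $\phi$ takes at $\dot w$ the value
$$\sum_{u\in N_0/tN_0t^{-1}}\phi(\dot wut).$$
A term vanishes unless $u\in N_0'\,tN_0t^{-1}$. The sum is thus $\sum_{u\in N_0'/tN_0't^{-1}}ut\cdot\phi(\dot w)$, as required.

Next we use the Hochschild–Serre spectral sequence
$$\mathrm H^i(N_{1,0},\mathrm H^j(N_{2,0},\tau^w))\Rightarrow \mathrm H^{i+j}(N_0',\tau^w),$$
which is Hecke equivariant ([H1, §3.2]). The rows $j>d$ vanish.

Suppose $j<d$. Each class in $\mathrm H^j(N_{2,0},\tau^w)$ comes from a finite submodule $\tau_0$. Put $N_{2,m}=t_0^mN_{2,0}t_0^{-m}$. By Poincaré duality, the corestriction
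$$\mathrm H^j(N_{2,m},\tau_0)\to \mathrm H^j(N_{2,0},\tau_0)$$
is dual to the restriction map on the finite group $\mathrm H^{d-j}(N_{2,0},\tau_0^\vee)$. This restriction vanishes for large $m$, because $d-j>0$ and the $N_{2,m}$ shrink to $1$. So $t_0$ is locally nilpotent on the rows $j<d$.

Finally, $\mathrm H^d(N_{2,0},\tau^w)\cong\tau^w\otimes(\varepsilon^{-1}\circ\alpha_w)$ by [H1, §3.1]. Hence the edge morphism
$$\mathrm H^n(N_0',\tau^w)\to \mathrm H^{n-d}(N_{1,0},\tau^w)\otimes(\varepsilon^{-1}\circ\alpha_w)$$
becomes bijective after inverting $t_0$. Its target then becomes $\mathcal H_L^{n-d}(\tau)\star w$.

The inclusion of $D^0$ and Shapiro's isomorphism commute with connecting morphisms. The edge morphism is induced by the truncation $\mathrm R\Gamma(N_{2,0},\tau^w)\to \mathrm H^d(N_{2,0},\tau^w)[-d]$, whose target is exact in $\tau$. So it also commutes with connecting morphisms, up to sign. ∎

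### 2.3. Filtration of an induced representation

The cells $P^-\dot wB$, for $w\in W^P$, partition $G$. The closure of the cell of $w$ is the union of the cells of the $x\ge w$ ([H1, §2.3]).

For an open union of cells $O$, let $I_O(\tau)\subset\operatorname{Ind}_P\tau$ consist of the functions supported in $O$. If the cell of $w$ is closed in $O$, with complement $O'$, there is an exact sequence ([BZ, Proposition 1.8])
$$0\to I_{O'}(\tau)\to I_O(\tau)\to D_w(\tau)\to0. \tag{2}$$
In particular, $I_O$ is an exact functor.

**Lemma 2.3.1.** *Each functor $\mathcal H^n$ takes (2) to a short exact sequence.*

*Proof.* We use the argument of [H1, §2.2]. Let $c$ be a cocycle of $N_0$ with values in $I_{O'}(\tau)$. It takes finitely many values. Their supports lie in some $N_0$-stable compact open subset $S$ of $P^-\backslash O'$.

Multiplication by the characteristic function of $S$ is an $N_0$-equivariant map $I_O(\tau)\to I_{O'}(\tau)$ that fixes $c$. So if $c$ is a coboundary in $I_O(\tau)$, it is one in $I_{O'}(\tau)$. All connecting morphisms therefore vanish. ∎

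#### Conclusion

The representation $\mathcal H^n(\operatorname{Ind}_P\tau)$ has a finite natural filtration with graded pieces $\mathcal H_L^{n-f\ell(w)}(\tau)\star w$, for $w\in W^P$.

Take $P=B$. Let $O_w$ be the union of the cells of the $x\le w$, and put
$$\mathcal H_w(U)=\mathcal H^{f\ell(w)}(I_{O_w}(U)).$$
The cell of $w$ is the only one of length $\ell(w)$ in $O_w$. Thus $\mathcal H_w(U)\cong U\star w$, and
$$\mathcal H^n(\operatorname{Ind}U)=\bigoplus_{f\ell(w)=n}\mathcal H_w(U). \tag{3}$$

## 3. Extensions in semisimple rank one

Let $L$ be the standard Levi subgroup attached to a simple reflection $s$. Fix a discrete cocompact subgroup $Z_1$ of the centre of $L$, and a character $\zeta:Z_1\to A^\times$. For an open subgroup $H\supset Z_1$ of $L$, let $\mathcal C(H)$ be the category of smooth representations of $H$ on which $Z_1$ acts by $\zeta$.

We embed admissible objects of $\mathcal C(L)$ in acyclic ones, and then construct the extension attached to $s$.

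### 3.1. Acyclic envelopes

The group $L$ acts on the tree of $\mathrm{PGL}_2(F)$. An edge is a fundamental domain, after barycentric subdivision if there are inversions. Hence
$$L=K_0*_{K_{01}}K_1,$$
where the three groups are open and compact modulo $Z_1$. The following argument comes from [Pa] and [EP].

**Proposition 3.1.1.** *Every admissible $V\in\mathcal C(L)$ embeds in an admissible $\Omega\in\mathcal C(L)$ that is injective in $\mathcal C(K_0)$, $\mathcal C(K_1)$ and $\mathcal C(K_{01})$, and satisfies $\mathcal H_L^n(\Omega)=0$ for $n>0$.*

*Proof.* For $H$ one of the three groups, let $C_H$ be the space of locally constant functions $\phi:H\to A^\vee$ with $\phi(zh)=\zeta(z)\phi(h)$ for $z\in Z_1$. It is admissible. It represents the functor $\operatorname{Hom}_A(-,A^\vee)$ on $\mathcal C(H)$, so it is injective.

The representation $V$ embeds in a finite power of $C_H$. Indeed, for an open pro-$p$ subgroup $H'\subset H$, the finite module $V^{H'}[\mathfrak m]$ meets every non-zero subrepresentation.

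Put $e_i=[K_i:K_{01}]$. The restriction of $C_{K_i}$ to $K_{01}$ is $C_{K_{01}}^{e_i}$. For large $m$, choose $K_i$-equivariant embeddings $\iota_i:V\to X_i$, where
$$X_0=C_{K_0}^{me_1},\qquad X_1=C_{K_1}^{me_0}.$$
Identify the restrictions of $X_0$ and $X_1$ to $K_{01}$ with a single injective object $X$.

By injectivity there are $a,b\in\operatorname{End}_{K_{01}}(X)$ with $a\iota_0=\iota_1$ and $b\iota_1=\iota_0$. Let $g$ be the automorphism of $X\oplus X$ given by $(x,y)\mapsto(x,y+ax)$ followed by $(x,y)\mapsto(x-by,y)$. It takes $(\iota_0,0)$ to $(0,\iota_1)$.

Let $K_0$ act on $\Omega=X\oplus X$ as on $X_0^2$. Let $K_1$ act by transporting its action on $X_1^2$ through $g^{-1}$. The two actions agree on $K_{01}$, so they define an action of $L$. The embedding $(\iota_0,0)$ is equivariant for $K_0$ and $K_1$, hence for $L$.

The injectivity assertions hold by construction. Moreover, $C_{K_0}$ is coinduced from the trivial group as a representation of the compact group $N_L\cap K_0$. So $\mathcal H^n_L(\Omega)=0$ for $n>0$. ∎

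**Corollary 3.1.2.** *Let $X,V\in\mathcal C(L)$ be admissible and let $n\ge1$. Every class in $\mathrm{Ext}^n_{\mathcal C(L)}(X,V)$ is represented by an $n$-extension with admissible terms.*

*Proof.* For $n=1$, admissibility is stable under extensions. For $n\geq 2$, choose $V\subset\Omega$ as in Proposition 3.1.1. The chain complex of the tree gives an exact sequence
$$0\to\text{c-Ind}_{K_{01}}^LX\to\text{c-Ind}_{K_0}^LX\oplus\text{c-Ind}_{K_1}^LX\to X\to0 .$$
By Frobenius reciprocity, $\mathrm{Ext}^n_{\mathcal C(L)}(X,\Omega)=0$ for $n\ge2$. The class thus comes from $\mathrm{Ext}^{n-1}_{\mathcal C(L)}(X,\Omega/V)$, and we conclude by induction on $n$. ∎

### 3.2. The extension attached to a simple reflection

Take $A=k$ or $A=\mathcal O$. Let $\chi:T\to A^\times$ be a continuous character and put $\chi'=\chi\star s$. By (3) for $L$, the only non-zero groups $\mathcal H^n_L(\operatorname{Ind}^L\underline\chi)$ are $\underline\chi$ in degree $0$ and $\underline\chi'$ in degree $f$.

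**Proposition 3.2.1.** *Suppose that $\chi'\ne\chi$. There is an $f$-extension $\xi$ of $\operatorname{Ind}^L\underline\chi'$ by $\operatorname{Ind}^L\underline\chi$, with admissible terms, such that*
$$\xi_*:\underline\chi'=\mathcal H_L^0(\operatorname{Ind}^L\underline\chi')\to\mathcal H_L^f(\operatorname{Ind}^L\underline\chi)=\underline\chi'$$
*is multiplication by a non-zero element of $A$.*

*Proof.* The characters $\chi$ and $\chi'$ agree on the centre of $L$. Let $\zeta$ be their restriction to $Z_1$. Let $\mathcal A_L$ and $\mathcal A_T$ be the categories of locally admissible representations of $L$ and $T$ on which $Z_1$ acts by $\zeta$. They are Grothendieck categories.

Let $I\in\mathcal A_L$ be injective. The inclusion of any admissible $V\subset I$ factors through an $\Omega$ as in Proposition 3.1.1. Passing to the colimit over $V$ gives $\mathcal H^n_L(I)=0$ for $n>0$. So on $\mathcal A_L$ the $\mathcal H_L^n$ are the derived functors of $\mathcal H_L^0$.

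The functor $\mathcal H_L^0$ has an exact left adjoint, so it preserves injectives. The resulting spectral sequence for $\mathrm{Ext}_{\mathcal A_L}(\operatorname{Ind}^L\underline\chi',\operatorname{Ind}^L\underline\chi)$ has two rows. It gives an exact sequence
$$\mathrm{Ext}^f_{\mathcal A_L}(\operatorname{Ind}^L\underline\chi',\operatorname{Ind}^L\underline\chi)\to\operatorname{Hom}_T(\underline\chi',\underline\chi')\to\mathrm{Ext}^{f+1}_{\mathcal A_T}(\underline\chi',\underline\chi),$$
whose first map is $\xi\mapsto\pm\xi_*$.

Choose $t\in T$ with $\lambda=\chi'(t)-\chi(t)\ne0$. Since $T$ is commutative, $\lambda$ kills the last group. Hence some $\xi$ satisfies $\xi_*=\lambda$.

By Corollary 3.1.2, the image of $\xi$ in $\mathrm{Ext}^f_{\mathcal C(L)}$ has a representative with admissible terms. This representative has the same $\xi_*$, because $\mathcal H_L^\bullet$ is a $\delta$-functor on all of $\mathcal C(L)$. ∎

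## 4. Derived ordinary parts of an induced representation

We describe the effect of an induced extension on the Bruhat filtration, and deduce Theorem 1.3.

### 4.1. Inducing an extension

**Proposition 4.1.1.** *Let $P=LN_P$ be standard and let $\xi$ be a $j$-extension of smooth representations of $L$. The map $(\operatorname{Ind}_P\xi)_*$ respects the filtration of §2.3. On the graded piece indexed by $w\in W^P$, it induces $\pm\,\xi_*\star w$.*

*Proof.* The functors $I_O$ and $D_w$ are exact, and the maps in (2) are natural. So $I_O(\xi)$ and $D_w(\xi)$ are $j$-extensions, compatible with $\operatorname{Ind}_P\xi$. Now apply Lemma 2.2.1. ∎

**Proposition 4.1.2.** *Let $P=LN_P$ be attached to a simple reflection $s$. Let $\xi$ be an $f$-extension of $\operatorname{Ind}^LU'$ by $\operatorname{Ind}^LU$, with associated map $\xi_*:U'\to U\star s$.*

*If $\ell(sw)>\ell(w)$, then $(\operatorname{Ind}_P\xi)_*$ maps $\mathcal H_w(U')$ into $\mathcal H_{sw}(U)$. Up to isomorphisms of source and target, the resulting map is $\xi_*\star w$.*

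*Proof.* We identify $\operatorname{Ind}_P\operatorname{Ind}^L$ with $\operatorname{Ind}$, and put $O=O_{sw}$ and $d=f\ell(w)$.

If $x\le sw$, then $sx\le sw$. So $O$ is stable under left multiplication by $P^-$. The cell
$$P^-\dot wB=B^-\dot wB\cup B^-\dot s\dot wB$$
is closed in $O$. The extensions $I_O(\xi)$ and $D_w(\xi)$ therefore give a commutative square
$$\begin{array}{ccc}
\mathcal H^{d}(I_O(U'))&\longrightarrow&\mathcal H^{d+f}(I_O(U))\\
\downarrow&&\downarrow\\
\mathcal H^{d}(D_w(\operatorname{Ind}^LU'))&\longrightarrow&\mathcal H^{d+f}(D_w(\operatorname{Ind}^LU)).
\end{array}$$
The top row is a restriction of $(\operatorname{Ind}_P\xi)_*$, and its target is $\mathcal H_{sw}(U)$. By Lemma 2.2.1, the bottom row is $\pm\xi_*\star w$.

The right vertical map is bijective, since all other Borel cells in $O$ have length less than $\ell(sw)$.

The lower left group receives a contribution only from the Borel cell of $w$. As $O_w\subset O$, the left vertical map restricts to a bijection from $\mathcal H_w(U')$ onto that group. ∎

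### 4.2. Emerton's conjecture and parabolic induction

In this subsection $A$ is artinian, and all representations and extensions are locally admissible. Since (1) is a morphism of $\delta$-functors, its image is stable under the maps $\xi_*$.

**Lemma 4.2.1.** *Suppose that $V$ has property (E), and let $j\geq0$. There are a representation $U$ of $T$ and a $j$-extension $\xi$ of $\operatorname{Ind}U$ by $V$ such that $\xi_*:U\to\mathcal H^j(V)$ is surjective.*

*Proof.* Choose an exact sequence $0\to V\to I^0\to\dots\to I^{j-1}\to Q\to0$ with the $I^i$ injective. For $j=0$ take $Q=V$. The map $\mathrm{Ord}_B\,Q\to\mathrm R^j\mathrm{Ord}_B\,V$ is surjective, and so is its composite with (1). Take $U=\mathrm{Ord}_B\,Q$ and pull the sequence back along the counit $\operatorname{Ind}U\to Q$. ∎

*Proof of Theorem 1.3.*

**Levi subgroups of small rank.** If $L=T$, there is nothing to prove. Suppose that $L$ has semisimple rank one.

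Every class in $\mathcal H_L^j(\sigma)$ comes from a finitely generated subrepresentation. So we may assume that $\sigma$ is finitely generated and admissible. Since $A$ is finite, the centre of $L$ then acts through a finite quotient, and we can choose $Z_1$ acting trivially.

Iterating Proposition 3.1.1 gives an exact sequence
$$0\to\sigma\to\Omega^0\to\dots\to\Omega^{j-1}\to Q\to0$$
of admissible representations, with each $\Omega^i$ acyclic for $\mathcal H_L^\bullet$. The connecting map $\mathcal H_L^0(Q)\to\mathcal H^j_L(\sigma)$ is surjective. As (1) is bijective in degree $0$, the representation $\sigma$ has property (E).

**Principal series.** We show by induction on $n$, for all $U$ at once, that (1) is surjective at $\operatorname{Ind}U$ in degree $n$. The case $n=0$ is clear.

Let $n>0$ and consider a summand $\mathcal H_x(U)$ of (3). Write $x=sw$ with $s$ simple and $\ell(x)=\ell(w)+1$. Let $P=LN_P$ be attached to $s$.

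By the first step, Lemma 4.2.1 applies to $\operatorname{Ind}^LU$. It gives an $f$-extension $\xi$ of some $\operatorname{Ind}^LU'$ by $\operatorname{Ind}^LU$ with $\xi_*$ surjective. By Proposition 4.1.2,
$$\mathcal H_x(U)=(\operatorname{Ind}_P\xi)_*\,\mathcal H_w(U').$$
The space $\mathcal H_w(U')$ has degree $n-f$, so it lies in the image of (1) by induction. Hence so does $\mathcal H_x(U)$.

**General case.** Let $\sigma$ have property (E). For each $j$, Lemma 4.2.1 gives a $j$-extension $\xi_j$ of some $\operatorname{Ind}^LU_j$ by $\sigma$, with $\xi_{j*}:U_j\to\mathcal H_L^j(\sigma)$ surjective. Consider
$$\sum_j(\operatorname{Ind}_P\xi_j)_*:\ \bigoplus_{j=0}^n\mathcal H^{n-j}(\operatorname{Ind}U_j)\to\mathcal H^n(\operatorname{Ind}_P\sigma).$$
By Proposition 4.1.1 this map respects the filtrations indexed by $W^P$. The graded piece of the target at $w$ is zero if $f\ell(w)>n$. Otherwise the term $j=n-f\ell(w)$ maps onto it.

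The map is therefore surjective. Its source lies in the image of (1) by the second step, so its target does too. ∎

## 5. Application to extensions

We multiply the extensions of §3.2 along reduced words. We then deduce the mod $p$ and $p$-adic theorems.

### 5.1. Yoneda products

Take $A=k$ or $A=\mathcal O$, and let $\chi:T\to A^\times$ be a continuous character. Fix a reduced word $w=s_1\cdots s_\ell$ and put $\chi_i=\chi\star(s_1\cdots s_i)$. We assume that
$$\chi_i\ne\chi_{i-1}\qquad(1\le i\le\ell). \tag{4}$$
This holds in each of the following cases.

- *$\chi$ is generic.* If $\chi_i=\chi_{i-1}$, then the reflection $s_1\cdots s_{i-1}s_is_{i-1}\cdots s_1$ fixes $\chi$.
- *$w$ has minimal length among the elements taking $\chi$ to $\chi\star w$.* If $\chi_i=\chi_{i-1}$, then $s_i$ can be deleted.

For each $i$, apply Proposition 3.2.1 to $s_i$ and $\chi_{i-1}$, and induce to $G$. We obtain an $f$-extension $\psi_i$ of $\operatorname{Ind}\underline\chi_i$ by $\operatorname{Ind}\underline\chi_{i-1}$ with admissible terms. Put
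$$\psi_w=\psi_1\cdots\psi_\ell .$$
This is an $f\ell(w)$-extension of $\operatorname{Ind}(\underline\chi\star w)$ by $\operatorname{Ind}\underline\chi$, again with admissible terms.

**Theorem 5.1.1.** *The map $\psi_{w*}$ sends $\mathcal H^0(\operatorname{Ind}(\underline\chi\star w))$ into $\mathcal H_w(\underline\chi)$, and is a non-zero multiple of an isomorphism between these two spaces.*

*Proof.* Put $w_i=s_{i+1}\cdots s_\ell$, so that $w_{i-1}=s_iw_i$ is longer than $w_i$. By Propositions 3.2.1 and 4.1.2, the map $\psi_{i*}$ sends $\mathcal H_{w_i}(\underline\chi_i)$ to $\mathcal H_{w_{i-1}}(\underline\chi_{i-1})$ by a non-zero multiple of an isomorphism. Compose these maps for $i=\ell,\dots,1$, and use that $A$ is a domain. ∎

In particular, $\psi_w$ is non-zero when $A=k$. When $A=\mathcal O$, no power of $\varpi$ kills it, because $\underline\chi\star w$ is divisible.

#### Multiplication by extensions of characters

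The identification $U=\mathcal H^0(\operatorname{Ind}U)$ gives a natural transformation $\eta:\mathrm{id}\to\mathrm R\mathcal H\circ\operatorname{Ind}$ on $D^+(T)$. For a morphism $\psi:\operatorname{Ind}U\to V[n]$ in $D^+(G)$, put
$$\Psi(\psi)=\mathrm R\mathcal H(\psi)\circ\eta_U:\ U\to\mathrm R\mathcal H(V)[n].$$
On cohomology in degree $0$ it induces $\pm\psi_*$. Naturality of $\eta$ gives
$$\Psi(\psi\circ\operatorname{Ind}c)=\Psi(\psi)\circ c$$
for every morphism $c$ in $D^+(T)$ with target $U$.

**Proposition 5.1.2.** *Suppose that $\chi$ is generic, and choose a reduced word for each $w$. For every continuous character $\chi'$, consider the map*
$$\mu:\bigoplus_{\chi\star w=\chi'}\mathrm{Ext}_T^{n-f\ell(w)}(\underline\chi',\underline\chi')\to\operatorname{Hom}_{D^+(G)}(\operatorname{Ind}\underline\chi',\operatorname{Ind}\underline\chi[n]),\qquad (c_w)\mapsto\sum_w\psi_w\cdot\operatorname{Ind}c_w .$$
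*It is injective if $A=k$. Its kernel is $\varpi$-power torsion if $A=\mathcal O$.*

*Proof.* The $\Psi(\psi_w)$ define a morphism
$$\Theta:\bigoplus_{w\in W}(\underline\chi\star w)[-f\ell(w)]\to\mathrm R\mathcal H(\operatorname{Ind}\underline\chi).$$
By (3) and Theorem 5.1.1, $\Theta$ is an isomorphism when $A=k$. When $A=\mathcal O$, its cone has bounded cohomology killed by a power of $\varpi$, so the cone itself is killed by a power of $\varpi$.

We have $\Psi(\mu(c))=\Theta\circ c$. If $\mu(c)=0$, then $c$ factors through a shift of the cone of $\Theta$. Both assertions follow. ∎

### 5.2. Mod $p$ extensions

We use the following result of Heyer ([He1], and [He2, Theorem A] with its application to principal series). Over $k$, derived parabolic induction has a left adjoint $\mathrm L$. The cohomology of $\mathrm L(\operatorname{Ind}\chi')$ in degree $-j$ has as constituents the characters $\chi'\star w$ with $f\ell(w)=j$.

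*Proof of Theorem 1.2.* The first assertion follows from Theorem 5.1.1, applied to a $w$ of minimal length.

Suppose now that $\chi$ is generic. Write $T=\mathbb Z^r\times T_0$ with $T_0$ compact. The Künneth formula gives
$$\mathrm{Ext}_T^\bullet(\chi',\chi')=\mathrm{Ext}_T^\bullet(1,1)=\mathrm H^\bullet(\mathbb Z^r,k)\otimes \mathrm H^\bullet(T_0,k),$$
which is finite-dimensional in each degree. The first factor is generated in degree one. Every class of the second is inflated from a finite quotient of $T_0$.

So $\mathrm{Ext}^i_T(\chi',\chi')$ has a basis represented by extensions with finite-dimensional terms. Inducing these and multiplying by the $\psi_w$ lifts $\mu$ to a linear map with values in $\mathrm{Ext}^n_{\rm adm}$. This is the first map of the theorem. The composite is $\mu$, which is injective by Proposition 5.1.2.

There are no extensions in any degree between distinct characters of $T$. Heyer's result therefore gives
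$$\dim\mathrm{Ext}^n_{\rm sm}(\operatorname{Ind}\chi',\operatorname{Ind}\chi)\le\sum_{\chi'\star w=\chi}\dim\mathrm{Ext}_T^{n-f\ell(w)}(1,1).$$
Replacing $w$ by $w^{-1}$ shows that the right side is the dimension of the source of $\mu$. Hence $\mu$ is bijective.

It remains to see that $\mathrm{Ext}^n_{\rm adm}(X,Y)\to\mathrm{Ext}^n_{\rm sm}(X,Y)$ is injective for $n\le2$. For $n\le1$ it is bijective, since admissible representations form a Serre subcategory.

A class of degree $2$ is the boundary of some $e\in\mathrm{Ext}^1(X,Q)$, for a sequence $0\to Y\to Y'\to Q\to0$ of admissible representations. If it vanishes in $\mathrm{Ext}^2_{\rm sm}$, then $e$ lifts to $\mathrm{Ext}^1_{\rm sm}(X,Y')=\mathrm{Ext}^1_{\rm adm}(X,Y')$. So it vanishes in $\mathrm{Ext}^2_{\rm adm}$. ∎

**Corollary 5.2.1.** *Suppose that $\chi:T\to k^\times$ has trivial stabiliser in $W$ for the action $\star$. Let $w=w_1w_2$ with $\ell(w)=\ell(w_1)+\ell(w_2)$. Then the Yoneda product*
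$$\mathrm{Ext}_{\rm sm}^{f\ell(w_1)}(\operatorname{Ind}(\chi\star w_1),\operatorname{Ind}\chi)\otimes\mathrm{Ext}_{\rm sm}^{f\ell(w_2)}(\operatorname{Ind}(\chi\star w),\operatorname{Ind}(\chi\star w_1))\to\mathrm{Ext}_{\rm sm}^{f\ell(w)}(\operatorname{Ind}(\chi\star w),\operatorname{Ind}\chi)$$
*is an isomorphism of one-dimensional spaces. Each of the three spaces is spanned by an extension with admissible terms.*

*Proof.* By Theorem 1.2 each space is a line spanned by the corresponding $\psi$. Choose for $w$ the concatenation of reduced words for $w_1$ and $w_2$. Then $\psi_w=\psi_{w_1}\psi_{w_2}$. ∎

### 5.3. $p$-adic extensions

*Proof of Theorem 1.1.* Take $A=\mathcal O$. By Lemma A.1, it suffices to construct classes in the category of admissible smooth representations over $\mathcal O$ that are linearly independent modulo torsion.

Part (1) follows from the remark after Theorem 5.1.1.

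For part (2), put $m=(f+1)r$. Modulo its torsion subgroup, $T$ is isomorphic to $\mathbb Z^r\times\mathbb Z_p^{fr}$. So there are continuous homomorphisms $h_1,\dots,h_m:T\to\mathbb Z_p$ forming a basis of $\operatorname{Hom}^{\rm cont}(T,E)$, and elements $t_1,\dots,t_m\in T$ with $h_a(t_b)=\delta_{ab}$.

Each $h_a$ defines an admissible self-extension of $\underline\chi'$. For $J\subset\{1,\dots,m\}$, let $c_J$ be the Yoneda product of these extensions for $a\in J$, in increasing order.

We claim that the $c_J$ with $|J|=i$ are linearly independent modulo torsion in $\mathrm{Ext}^i_T(\underline\chi',\underline\chi')$. Twist by $\chi'^{-1}$ and restrict along the map $\mathbb Z^m\to T$ given by the $t_b$. Then $c_J$ acts on
$$\mathrm H^0(\mathbb Z^m,E/\mathcal O)\to \mathrm H^i(\mathbb Z^m,E/\mathcal O)=\bigwedge\nolimits^i\mathcal O^m\otimes E/\mathcal O$$
by cup product with the basis vector indexed by $J$, up to sign. No non-trivial linear combination of these maps is zero, which proves the claim.

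Consider the classes $\psi_w\cdot\operatorname{Ind}c_J$ with $\chi\star w=\chi'$ and $|J|=n-f\ell(w)$. They have admissible terms. By Proposition 5.1.2 they are linearly independent modulo torsion among smooth extensions, and hence among admissible ones. Sending the basis vector $\bigwedge_{a\in J}h_a$ of the summand $w$ to $\psi_w\cdot\operatorname{Ind}c_J$ gives the required injection. ∎

## A. $p$-adic and torsion representations

Let $\mathcal T$ be the category of admissible smooth representations of $G$ over $\mathcal O$. Let $\mathcal T_E$ be the category with the same objects and with morphism groups tensored with $E$.

For an admissible unitary Banach representation $\Pi$, choose a $G$-stable ball $\Pi^0$. The functor $\Pi\mapsto\Pi/\Pi^0$ is an equivalence onto $\mathcal T_E$. This follows from the duality of [ST] and Pontryagin duality; see [Em1, §2.4]. It takes the continuous induction of a unitary character $\chi$ to $\operatorname{Ind}\underline\chi$.

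**Lemma A.1.** *For admissible unitary Banach representations $\Pi_1,\Pi_2$ and every $n$,*
$$\mathrm{Ext}^n_{\rm Ban}(\Pi_1,\Pi_2)\cong E\otimes_{\mathcal O}\mathrm{Ext}^n_{\mathcal T}(\Pi_1/\Pi_1^0,\Pi_2/\Pi_2^0).$$

*Proof.* The category $\mathcal T_E$ is the quotient of $\mathcal T$ by the Serre subcategory of objects killed by a power of $\varpi$. By [Mi, Theorem 3.2], $D^b(\mathcal T_E)$ is the quotient of $D^b(\mathcal T)$ by the complexes with cohomology in that subcategory.

Each such complex is killed by a power of $\varpi$ in $D^b(\mathcal T)$. Conversely, the cone of multiplication by $\varpi$ on any object is such a complex. The quotient is therefore obtained by inverting $\varpi$ on morphism groups. ∎
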